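\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Aa}{\mathcal A}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}

\title{\scshape Short proofs for annulus graphs in $\mathbb R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Aa_d(1,x)$ be the family of finite graphs obtained from points of $\R^d$ by joining the pairs whose distance lies in $[1,x]$. Lichev and Mihaylov proved that $\Aa_d(1,x)\not\subseteq\Aa_d(1,y)$ whenever $x$ and $y$ are distinct and large in terms of $d$. We give a short proof which treats all dimensions at once and uses only the triangle inequality, counting and the volume bound for packings. We also give a short proof of their exponential bounds on the largest ratio of chromatic number to clique number in $\Aa_d(1,x)$, and obtain an exponential lower bound for every fixed $x>1$.
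\end{abstract}

\section{Introduction}
Given $R_2\ge R_1\ge 0$, an \emph{$(R_1,R_2)$-embedding} of a graph is a map from its vertices to $\R^d$ under which two distinct vertices are adjacent exactly when the distance between their images belongs to $[R_1,R_2]$. The finite graphs having such an embedding are called \emph{annulus graphs}, and they form the family $\Aa_d(R_1,R_2)$. By scaling, only $\Aa_d(0,1)$ and the families $\Aa_d(1,x)$ with $x\ge1$ need to be considered. The first consists of the unit disc graphs, while $x=1$ gives the unit distance graphs.

Random annulus graphs were studied by Galhotra, Mazumdar, Pal and Saha~\cite{GMPS}. Lichev and Mihaylov~\cite{LM} then considered two deterministic questions: whether the family $\Aa_d(1,x)$ determines $x$, and how far the chromatic number $\chi$ of its members can be from their clique number $\omega$. The first question is in the spirit of the theorem of Beckman and Quarles~\cite{BQ} that, for $d\ge2$, a map of $\R^d$ to itself preserving unit distances is an isometry, and of the finite versions of that theorem due to Tyszka~\cite{Tys}. The second extends work on colouring unit disc graphs, see for example~\cite{MM,Pee}.

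\subsection{Our results}
Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LM}}]\label{thm 1}
For each $d\ge1$ there exists $C=C(d)$ such that $\Aa_d(1,x)\not\subseteq\Aa_d(1,y)$ whenever $x,y\ge C$ and $x\ne y$.
\end{theorem}

The only earlier proof we know is the one in~\cite{LM}. It works inside a fine lattice and has seven lemmas and two corollaries, with separate arguments for $d=1$, $d=2$ and $d\ge3$. It relies on a theorem of Maehara~\cite{Mae} about embeddings of complete bipartite graphs and on the existence of the sphere packing density. The proof below has two short lemmas and needs neither the lattice, nor the cases, nor these two results.

The second theorem of~\cite{LM} also has a short proof, independent of the first. For a family of graphs $\mathcal F$, put $\rho(\mathcal F)=\sup_{G\in\mathcal F}\chi(G)/\omega(G)$.

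\begin{theorem}\label{thm 2}
Let $d\ge 1$.
\begin{enumerate}[(i)]
\item We have $\rho(\Aa_d(1,x))\le 45^d$ for all $x\ge1$, and $\rho(\Aa_d(0,1))\le 5^d$.
\item We have $\rho(\Aa_d(1,x))\ge\max\{\frac32,\frac12\min(x,1.15)^d\}$ for all $x>1$. If $d\ge2$, then also $\rho(\Aa_d(0,1))\ge\max\{\frac32,\frac12\cdot1.15^d\}$.
\end{enumerate}
\end{theorem}

Since $\frac32\ge1.05^d$ for $d\le8$ and $\frac12\cdot1.15^d\ge1.05^d$ for $d\ge8$, this contains all of~\cite[Theorem 1.2]{LM}, with the constants $M=45$ and $m=1.05$. The exponential lower bound there requires $x\ge1.2$ and uses the Kabatiansky--Levenshtein bound on spherical codes. On the other hand, the proof of the upper bound in~\cite{LM} gives the better base $21+o(1)$.

\paragraph{Outline of the proofs.}
For Theorem~\ref{thm 1} we keep the overall plan of~\cite{LM}: suitable finite graphs force short non-edges to stay short and long non-edges to stay long, and a comparison at large scale then gives $x=y$. The use of an extremal configuration in a ball, and the greedy choice of vertices from cliques, are also theirs. Each of the three steps, however, has a different proof.
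\begin{itemize}
\item If a short non-edge became long, it would split one leaf of a largest possible star into two. This replaces the study of intersections of two balls.
\item If a long non-edge became short, then walking along a ray would drag a large clique into a unit ball. This replaces Maehara's theorem and the configurations needed to apply it.
\item The comparison uses the least diameter of $n$ separated points, about which we only need to know that it tends to infinity. This replaces the packing density.
\end{itemize}

In Theorem~\ref{thm 2}, the upper bound comes from grouping the vertices into small clusters, as in~\cite{LM}, followed by a degree count. For the lower bound we use a ball so small that its annulus graph has no triangles. This is a variant of the classical Borsuk graph, see~\cite[Section 4.4]{ST}.

\paragraph{Plan of the paper.}
Section~\ref{sec 1} contains the whole proof of Theorem~\ref{thm 1}, and Section~\ref{sec 2} that of Theorem~\ref{thm 2}. We close with some remarks in Section~\ref{sec 3}.

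\section{Proof of Theorem~\ref{thm 1}}\label{sec 1}
We write $B(p,r)$ for the closed ball with centre $p$ and radius $r$. If points of a ball of radius $R$ are pairwise at distance at least $r$, then the open balls of radius $r/2$ around them are disjoint. Comparing volumes, the number of such points is at most
\begin{equation}\label{eq vol}
(1+2R/r)^d.
\end{equation}

Let $N\ge2$ be the largest number of points in $B(0,1)$ whose pairwise distances exceed $1$. Take $N$ such points $a_1,\dots,a_N$, and shrink the configuration slightly so that $|a_i|<1$ for all $i$. No $a_i$ is $0$, so there is $\eta=\eta(d)>0$ with
\[
\eta\le|a_i|\le1-\eta\qquad\text{and}\qquad|a_i-a_j|\ge1+\eta\quad(i\ne j).
\]
Set $C=3N^2/\eta$ and fix $x,y\ge C$.

Call $p,q\in\R^d$ \emph{adjacent} if $|p-q|\in[1,x]$. This makes every finite set $V\subseteq\R^d$ a graph in $\Aa_d(1,x)$, and $f$ will always denote a $(1,y)$-embedding of such a graph. We say that an inequality for $|f(p)-f(q)|$ is \emph{forced} if there is a finite set $V\ni p,q$ all of whose $(1,y)$-embeddings satisfy it. Taking the union of the sets $V$, we may force any finite number of forced inequalities simultaneously.

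Both lemmas use the following observation, valid for every $f$ and every $u\in\R^d$:
\begin{equation}\label{eq clique}
\text{a clique has at most $N$ vertices $z$ with $|f(z)-u|<1$.}
\end{equation}
Indeed, the images of these vertices are pairwise at distance at least $1$ and lie in $B(u,r)$ for some $r\in(0,1)$. Rescale by $1/r$ and apply the definition of $N$.

\begin{lemma}\label{lem short}
If $|p-q|<1$, then $|f(p)-f(q)|<1$ is forced.
\end{lemma}
\begin{proof}
Consider the balls $B_i=B(xa_i,N^2)$ for $1\le i\le N$. As $\eta x\ge3N^2$, all their points are adjacent to $0$, and points of different balls are at distance more than $x$. After a translation we may assume that $p=xa_1$, so $p,q\in B_1$. For $2\le i\le N$, let $K_i$ consist of $N^2+1$ points spaced one unit apart along a radius of $B_i$. This is a clique because $N^2\le x$.

Let $f$ be a $(1,y)$-embedding of $\{0,p,q\}\cup K_2\cup\dots\cup K_N$, and suppose that $|f(p)-f(q)|\ge1$. For $i=2,\dots,N$ in turn, choose $z_i\in K_i$ whose image is at distance at least $1$ from the images of $p,q,z_2,\dots,z_{i-1}$. This is possible, since by~\eqref{eq clique} each of these $i\le N$ points excludes at most $N$ vertices of $K_i$.

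The $N+1$ points $p,q,z_2,\dots,z_N$ are pairwise non-adjacent, so the distances between their images, being at least $1$, exceed $y$. They are all adjacent to $0$, so their images lie in $B(f(0),y)$. This contradicts the definition of $N$.
\end{proof}

\begin{lemma}\label{lem long}
If $|p-q|>x$, then $|f(p)-f(q)|>y$ is forced.
\end{lemma}
\begin{proof}
Let $e=(q-p)/|q-p|$ and $q_j=q+je/2$ for $0\le j\le 2N$. No $q_j$ is adjacent to $p$. By Lemma~\ref{lem short}, there is a finite set containing $p$ and all the $q_j$ which forces $|f(q_j)-f(q_{j+1})|<1$ for all $j<2N$. Let $f$ be a $(1,y)$-embedding of this set.

If $|f(p)-f(q_j)|<1$, then $|f(p)-f(q_{j+1})|<2\le y$, and non-adjacency improves this to $|f(p)-f(q_{j+1})|<1$. Hence $|f(p)-f(q)|<1$ would imply $|f(p)-f(q_j)|<1$ for all $j$. This is impossible by~\eqref{eq clique}, as $q_0,q_2,\dots,q_{2N}$ is a clique with $N+1$ vertices. So $|f(p)-f(q)|\ge1$, and non-adjacency gives $|f(p)-f(q)|>y$.
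\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 1}]
Suppose that $\Aa_d(1,x)\subseteq\Aa_d(1,y)$, so that every finite subset of $\R^d$ has a $(1,y)$-embedding. We show that $x=y$. Let $(a,a')$ and $(b,b')$ be the pairs $(1,1)$ and $(x,y)$, in either order. By the two lemmas, and since edges are mapped to distances in $[1,y]$,
\begin{equation}\label{eq forced}
|p-q|>a\ \text{ forces }\ |f(p)-f(q)|\ge a',\qquad
|p-q|<b\ \text{ forces }\ |f(p)-f(q)|\le b'.
\end{equation}

Let $D_n$ be the infimum of the diameters of $n$-point sets in $\R^d$ with pairwise distances at least $1$. By~\eqref{eq vol}, $D_n\to\infty$. Choose an $n$-point set $S$ with pairwise distances more than $a$ and diameter less than $aD_n+1$. Divide the segment between any two points of $S$ into $k=\lceil(aD_n+1)/b\rceil$ equal steps, each of which is shorter than $b$. Take a finite set forcing the first inequality of~\eqref{eq forced} for all pairs in $S$ and the second for all these steps, and let $f$ be a $(1,y)$-embedding of it. Then
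\[
a'D_n\le\diam f(S)\le kb'\le\Bigl(\frac{aD_n+1}{b}+1\Bigr)b'.
\]
Dividing by $aD_n$ and letting $n\to\infty$, we get $a'/a\le b'/b$. The two orders of the pairs give $1\le y/x$ and $y/x\le1$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm 2}}\label{sec 2}

\subsection{Proof of the upper bound}
We identify vertices with their images under an embedding. By taking a maximal set with pairwise distances at least $r$, we see from~\eqref{eq vol} that a ball of radius $R$ is covered by at most $(1+2R/r)^d$ balls of radius $r$.

\begin{proof}[Proof of Theorem~\ref{thm 2}(i)]
If $G\in\Aa_d(0,1)$, each closed neighbourhood is covered by $5^d$ balls of diameter $1$, and hence by $5^d$ cliques. Greedy colouring gives $\chi(G)\le5^d\omega(G)$.

Now let $G\in\Aa_d(1,x)$, and let $T$ be a maximal set of vertices with pairwise distances at least $1/2$. To each vertex $v$ assign $t(v)\in T$ with $|v-t(v)|<1/2$. If $uv$ is an edge, then $0<|t(u)-t(v)|<x+1\le2x$. It therefore suffices to colour $T$ so that distinct points within distance $2x$ get different colours, and to give $v$ the colour of $t(v)$. This can be done greedily with $\max_{t\in T}|T\cap B(t,2x)|$ colours.

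The ball $B(t,2x)$ is covered by $9^d$ balls $B$ of diameter $x$. A maximal subset of $T\cap B$ with pairwise distances at least $1$ is a clique, so $T\cap B$ is covered by at most $\omega(G)$ unit balls. By~\eqref{eq vol}, each of these contains at most $5^d$ points of $T$. Thus $\chi(G)\le45^d\omega(G)$.
\end{proof}

\subsection{Proof of the lower bound}
We use the classical isodiametric inequality~\cite[Section 2.2]{EG}: a measurable set in $\R^d$ of diameter at most $\ell$ has volume at most $\kappa\ell^d$, where $\kappa$ is the volume of a ball of diameter $1$. We write $\alpha(G)$ for the independence number of $G$.

\begin{proof}[Proof of Theorem~\ref{thm 2}(ii)]
Put $D=\min(x,1.15)$ and $V=\delta\mathbb Z^d\cap B(0,D/2)$, where $\delta>0$ and $\delta^{-2}$ is not an integer. Then no two points of $V$ are at distance exactly $1$. Let $G$ join the pairs in $V$ at distance more than $1$. We have $G\in\Aa_d(1,x)$, and its complement $G^c$ belongs to $\Aa_d(0,1)$. Any $p,q,r\in V$ satisfy
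\[
|p-q|^2+|q-r|^2+|r-p|^2=3(|p|^2+|q|^2+|r|^2)-|p+q+r|^2\le\tfrac94D^2<3,
\]
so $\omega(G)\le2$. The lattice cubes of side $\delta$ centred at the points of an independent set have a union of diameter at most $1+\delta\sqrt d$. Hence $\alpha(G)\delta^d\le\kappa(1+\delta\sqrt d)^d$, whereas $|V|\delta^d\to\kappa D^d$ as $\delta\to0$. Since $\chi\ge|V|/\alpha$, and complementation exchanges $\alpha$ and $\omega$, both $\chi(G)/\omega(G)$ and $\chi(G^c)/\omega(G^c)$ are at least
\[
\frac{|V|}{\alpha(G)\,\omega(G)}\ge\frac{D^d}{2}-o(1)\qquad(\delta\to0).
\]
This proves the exponential bounds; for unit disc graphs take $D=1.15$.

For the bound $3/2$ we need a triangle-free graph that is not bipartite. In $\Aa_d(0,1)$ with $d\ge2$, take a regular pentagon of side $1$. In $\Aa_1(1,x)\subseteq\Aa_d(1,x)$ we use essentially the examples of~\cite{LM}. If $x\ge2$, the points $0,x,2x,x+\frac12,x-\frac12$ induce a $5$-cycle. If $1<x<2$, no graph in $\Aa_1(1,x)$ has a triangle. Choosing $k$ with $1+1/k\le x$, we obtain an odd closed walk from $k+1$ steps of length $1$ to the right and $k$ steps of length $1+1/k$ to the left.
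\end{proof}

\section{Discussion}\label{sec 3}
Section~\ref{sec 1} uses no property of the Euclidean norm beyond the norm axioms. Theorem~\ref{thm 1} therefore holds, with the same proof, in every finite-dimensional normed space. Moreover, the only assumption on $y$ that was used is $y\ge2$. The size of $x$ matters because the cliques in Lemmas~\ref{lem short} and~\ref{lem long} need room, and our argument does not decide whether the theorem holds for all distinct $x,y\ge1$.

Lichev and Mihaylov ask for an exponential lower bound on $\rho(\Aa_d(1,x))$ when $x<1.2$, and propose a conjecture on spherical caps that would give one for every $x>1$. Theorem~\ref{thm 2}(ii) gives such a bound for every $x>1$ without the conjecture, although its base tends to $1$ as $x\to1$.

\end{document}
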